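# The Schwarzian KP bilinear equations for arbitrary pairs of functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bilinear equations of the Schwarzian KP hierarchy without assuming that the two unknown functions are KP tau-functions. We show that the solutions of the integral bilinear equation are given by secants and tangents of the cone of KP tau-functions. This equation is equivalent to its three-term corollary together with one differential equation, and explicit solutions show that the latter cannot be omitted. We also describe the solutions of the generating equation of the hierarchy, including those independent of the space variable, which are not ratios of Schwarzian pairs. Finally, every Schwarzian pair is realized in the three-component KP hierarchy. This answers two questions of Prokofev and Zabrodin.

## 1. Introduction

The subject of this paper is the bilinear form of the Schwarzian KP (SchKP) hierarchy. We work in the ring $\mathcal O=\mathbb C[[t_1,t_2,\dots]]$ of formal series in the times $\mathbf t$. Holomorphic solutions are included through their Taylor series. We put $x=t_1$, $\partial_k=\partial/\partial t_k$ and
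$$
\xi(\mathbf t,z)=\sum_{k\ge1}t_kz^k,\qquad [a]=(a,\tfrac12a^2,\tfrac13a^3,\dots),
$$
$$
f^a=f(\mathbf t-[a]),\qquad f^{ab}=f(\mathbf t-[a]-[b]).
$$

In the approach of the Kyoto school [1], a KP tau-function is a non-zero solution of $I(\tau,\tau)=0$, where
$$
I(f,g)=\operatorname{Res}_z\, e^{\xi(\mathbf t-\mathbf t',z)}f(\mathbf t-[z^{-1}])\,g(\mathbf t'+[z^{-1}]).
$$
Takasaki and Takebe [2] and Shigyo [3] proved that this identity is equivalent to Miwa's equation [4]
$$
Q(\tau):=\sum_{\rm cyc}a(b-c)\,\tau^a\tau^{bc}=0. \tag{1.1}
$$
Here and below the sum runs over cyclic permutations of $a,b,c$.

The SchKP equation goes back to Weiss [5]. The corresponding hierarchy was studied by Bogdanov, Konopelchenko and Schief [6, 7, 8]. It is generated by the equation
$$
(S^a-S^{ab})(S^b-S^{bc})(S^c-S^{ca})=(S^a-S^{ca})(S^b-S^{ab})(S^c-S^{bc}). \tag{1.2}
$$

Recently Prokofev and Zabrodin [9] found its bilinear form,
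$$
I(f,g)+I(g,f)=0, \tag{1.3}
$$
where $f,g$ (denoted $\hat\tau,\bar\tau$ in [9]) are KP tau-functions. We call two non-proportional KP tau-functions satisfying (1.3) a *SchKP pair*. The main theorem of [9] states that the ratio $S=g/f$ of such a pair solves (1.2), and that every solution is such a ratio. It is also shown there that the multi-component KP hierarchy produces SchKP pairs.

Two questions were left open in [9, Section 6]. The first is whether (1.3) is equivalent to its corollary
$$
B(f,g):=\sum_{\rm cyc}a(b-c)\bigl(f^ag^{bc}+g^af^{bc}\bigr)=0. \tag{1.4}
$$
The second is whether every SchKP solution comes from the multi-component hierarchy.

If both $f$ and $g$ are KP tau-functions, the first question is settled by applying (1.1) to $f+g$. However, as noted in [9], equation (1.4) does not force them to be tau-functions. We treat arbitrary $f,g$. Let $D_k$ be the Hirota derivatives, and let
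$$
H(f)=(D_1^4+3D_2^2-4D_1D_3)\,f\cdot f
$$
be the left-hand side of the first KP equation.

**Theorem 1.1.** *For non-zero $f,g\in\mathcal O$ the following conditions are equivalent.*

*a) The integral equation (1.3) holds.*

*b) The three-term equation (1.4) holds, and*
$$
H(f)\,\partial_xH(g)=H(g)\,\partial_xH(f). \tag{1.5}
$$

*c) The pair is of one of two types.*

- *Tangent: after a possible interchange of $f$ and $g$, the function $f$ is a KP tau-function and $f+\varepsilon g$ satisfies the KP bilinear identity modulo $\varepsilon^2$.*
- *Secant: $f=\tau_++\tau_-$ and $g=\kappa(\tau_+-\tau_-)$, where $\tau_\pm$ are any KP tau-functions and $\kappa\in\mathbb C\setminus\{0\}$.*

*Equation (1.5) cannot be omitted from b).*

Thus (1.4) implies (1.3) as soon as one of the two functions satisfies the first KP equation, but not in general.

Next we sharpen the correspondence between (1.2) and (1.3). The *index* of a non-constant function $S$ is the least $m$ with $\partial_mS\ne0$. For a non-zero series $w\in a\mathbb C[[a]]$, write $w^k=\sum_jw_{kj}a^j$ and define a linear map of the times by
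$$
(w_*\mathbf t)_k=\frac1k\sum_j j\,w_{kj}t_j,\qquad\text{so that}\quad w_*[a]=[w(a)].
$$
The letter $\ell$ will denote a linear function of the times.

**Theorem 1.2.** *a) Let $S\in\mathcal O$ have index $m$, with $\partial_mS(0)\ne0$. Then $S$ solves (1.2) if and only if*
$$
S(\mathbf t)=g(w_*\mathbf t)/f(w_*\mathbf t)
$$
*for a SchKP pair with $f(0)\neq0$ and a series $w$ of order $m$.*

*b) Such a solution is itself the ratio of a SchKP pair if and only if $m=1$. The pair is then unique up to a common factor $Ce^{\ell}$.*

*c) Let $f,g$ be any non-proportional functions satisfying (1.3). Then $g/f$ solves (1.2) if and only if either $(f,g)$ is a SchKP pair, or $g/f$ is a fractional-linear function of some $\ell$ or $e^{\ell}$.*

For holomorphic $S$, the condition $\partial_mS(0)\ne0$ holds after a generic translation. The existence statement for $m=1$ is the one proved in [9], where the proof divides by $S_x$. That restriction is necessary: $S=t_2$ solves (1.2) and, by b), is not the ratio of a SchKP pair. Part c) shows that the KP assumption in [9] follows from (1.2) and (1.3), except for elementary $S$.

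The last result answers the second question.

**Theorem 1.3.** *For every SchKP pair there is a tau-function $\tau(\mathbf s;\mathbf t_1,\mathbf t_2,\mathbf t_3)$ of the three-component KP hierarchy such that*
$$
f(\mathbf t)=\tau(0,0,0;\mathbf t,\mathbf 0,\mathbf 0),\qquad g(\mathbf t)=\tau(0,1,-1;\mathbf t,\mathbf 0,\mathbf 0).
$$

The alternative in Theorem 1.1 c) has analogues in projective geometry. There, under syzygy or positivity assumptions, functionals of rank two on quadrics are known to come from secants and tangents (see [10, 11]). We do not use these results. Our difficulty is that (1.4) contains only part of the polarized Plücker relations. Changes of times $w_*$ with $w$ of order one are classical, see [12].

The paper is organized as follows. Section 2 collects facts about the KP hierarchy. Sections 3, 4 and 5 contain the proofs of Theorems 1.1, 1.2 and 1.3 respectively. Section 6 lists what remains open.

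## 2. The KP hierarchy

Let $K$ be the fraction field of $\mathcal O$. Its elements annihilated by all $\partial_k$ are the constants. Put
$$
\nabla(a)=\sum_{k\ge1}\frac{a^k}{k}\partial_k,\qquad \Delta_a=e^{-\nabla(a)}-1.
$$
Then $h^a-h=\Delta_ah\in K[[a]]$ for $h\in K$. If $h$ has index $m$, then
$$
h^a-h=-\frac{a^m}{m}\,\partial_mh+O(a^{m+1}). \tag{2.1}
$$

For any power series $\Phi$ we have
$$
\operatorname{Res}_z(1-az)^{-1}\Phi(z^{-1})=\frac{\Phi(a)-\Phi(0)}{a}.
$$
Hence
$$
I(f,g)=\frac{f(\mathbf t')g(\mathbf t)-f(\mathbf t)g(\mathbf t')}{a}\qquad\text{for }\ \mathbf t-\mathbf t'=[a]. \tag{2.2}
$$

Now replace $\mathbf t$ by $\mathbf t-[d]$ and $\mathbf t'$ by $\mathbf t-[a]-[b]-[c]$ in (1.3). The exponential factor becomes
$$
\frac{1-dz}{(1-az)(1-bz)(1-cz)}=\sum_{\rm cyc}\frac{a(a-d)}{(a-b)(a-c)}\,\frac1{1-az}.
$$
The terms with $\Phi(0)$ cancel, and (1.3) gives
$$
R:=\sum_{\rm cyc}(a-d)(b-c)\bigl(f^{ad}g^{bc}+g^{ad}f^{bc}\bigr)=0. \tag{2.3}
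$$
At $d=0$ this is (1.4). Note also that $Q(f+g)=Q(f)+B(f,g)+Q(g)$.

After the shift of $\mathbf t$ by $\frac12([a]+[b]+[c])$, the expression $Q(f)$ takes the Hirota form
$$
\sum_{\rm cyc}a(b-c)\cosh\Bigl(\sum_k\frac{a^k-b^k-c^k}{2k}D_k\Bigr)f\cdot f .
$$
Its expansion gives the familiar leading term
$$
Q(f)=\tfrac1{24}\,abc\,(a-b)(a-c)(b-c)\,H(f)+\dots \tag{2.4}
$$
From now on, dots denote terms of higher total degree in the parameters.

We need the theorem of [2, 3] over the dual numbers as well. We therefore include a proof, based on the differential Fay identity as in [2].

**Lemma 2.1.** *Let $\tau=f$, or $\tau=f+\varepsilon g$ with $\varepsilon^2=0$, where $f,g\in\mathcal O$ and $f\ne0$. Then $I(\tau,\tau)=0$ if and only if $Q(\tau)=0$.*

*Proof.* Necessity follows from (2.3). For sufficiency, note that $\tau$ is invertible in $\mathcal A=K[\varepsilon]/(\varepsilon^2)$. The coefficient of $c$ in (1.1) gives
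$$
(a-b)\tau\tau^{ab}=(a-b)\tau^a\tau^b+ab\,(\tau^a\tau^b_x-\tau^b\tau^a_x).
$$
Put $\Psi=e^{\xi(\mathbf t,z)}\tau(\mathbf t-[z^{-1}])$. For $a=z^{-1}$ the last identity reads
$$
\tau\,\Psi^b=(\tau^b+b\tau^b_x)\Psi-b\,\tau^b\Psi_x .
$$
The coefficient of $b^k$ in $\Psi^b$ is $-\partial_k\Psi/k$ plus derivatives of $\Psi$ in $t_1,\dots,t_{k-1}$. By induction on $k$, the module $\mathcal M=\mathcal A[\partial_x]\Psi$ contains all derivatives of $\Psi$.

Write $\Psi(\mathbf t+[b],z)=\sum_nb^n\Psi_n$. Then $\Psi_n\in\mathcal M$, and both $\Psi_n$ and $\partial_x^n\Psi$ have the form $e^{\xi}(\tau z^n+O(z^{n-1}))$. So the $\Psi_n$ span $\mathcal M$ over $\mathcal A$.

Put $\Psi^*=e^{-\xi(\mathbf t,z)}\tau(\mathbf t+[z^{-1}])$. By (2.2), $\operatorname{Res}_z\Psi_n\Psi^*=0$ for all $n$. The same therefore holds with any derivative of $\Psi$ in place of $\Psi_n$. These residues are the Taylor coefficients of $I(\tau,\tau)$ at $\mathbf t=\mathbf t'$. ∎

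The next lemma is a standard tool for constructing tau-functions [1].

**Lemma 2.2.** *a) If $p(a)\in a\mathcal O[[a]]$ and $\Delta_bp(a)=\Delta_ap(b)$, then $p(a)=\Delta_ah$ for some $h\in\mathcal O$.*

*b) If $p(a,b)\in ab\,\mathcal O[[a,b]]$ is symmetric and $\Delta_cp(a,b)$ is symmetric in $a,b,c$, then $p(a,b)=\Delta_a\Delta_bh$ for some $h\in\mathcal O$.*

*Proof.* We have $\Delta_a=\nabla(a)J(a)$, where $J(a)=-1+O(a)$ is invertible and commutes with all $\partial_k$. Applying $J(a)^{-1}$, or $J(a)^{-1}J(b)^{-1}$, to $p$ reduces the statements to the same ones with $\nabla$ in place of $\Delta$. These follow from the Poincaré lemma, used once in a) and twice in b). ∎

## 3. The bilinear equations for arbitrary pairs

### 3.1 The three-term equation in terms of forms

By a $k$-form we mean an antisymmetric power series in $k$ parameters with coefficients in $K$. Forms are multiplied by the shuffle rule; for example, $(u\wedge v)(a,b)=u(a)v(b)-u(b)v(a)$. We write
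$$
\langle n_1,\dots,n_k\rangle=a^{n_1}\wedge\dots\wedge a^{n_k}.
$$
The usual division property holds: if the 1-forms $u,v$ are linearly independent and $u\wedge v\wedge\theta=0$, then $\theta=u\wedge\theta_1+v\wedge\theta_2$. To see this, contract with two finite combinations of coefficient functionals dual to $u,v$.

Introduce the forms
$$
\varphi=af^a,\qquad \gamma=ag^a,\qquad F=(a-b)f^{ab},\qquad G=(a-b)g^{ab}.
$$
Then
$$
Q(f)=\varphi\wedge F,\quad Q(g)=\gamma\wedge G,\quad B(f,g)=\varphi\wedge G+\gamma\wedge F,\quad R=F\wedge G.
$$
Let $S=g/f$ be non-constant, of index $m$. By (2.1), the series $\varphi$ and $\gamma-S\varphi$ have orders $1$ and $m+1$, and
$$
\varphi\wedge\gamma=\omega\,\langle1,m+1\rangle+\dots,\qquad \omega=-f^2\partial_mS/m\ne0. \tag{3.1}
$$

**Lemma 3.1.** *If $B(f,g)=0$, there are 1-forms $X,Y$ with no terms in $a^0,a^1,a^{m+1}$ such that*
$$
Q(f)=\varphi\wedge\gamma\wedge X,\qquad Q(g)=-\varphi\wedge\gamma\wedge Y,\qquad R=\varphi\wedge\gamma\wedge X\wedge Y. \tag{3.2}
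$$
*If $m>1$, the $K$-span of $\varphi,\gamma,X,Y$ contains a series of order exactly $m$.*

*Proof.* Multiplying $B(f,g)=0$ by $\varphi$ and by $\gamma$ gives $\varphi\wedge\gamma\wedge F=\varphi\wedge\gamma\wedge G=0$. Hence
$$
F=\varphi\wedge A+\gamma\wedge X,\qquad G=\gamma\wedge A'+\varphi\wedge Y .
$$
Now $B(f,g)=\varphi\wedge\gamma\wedge(A'-A)$, so $A'-A$ lies in the span of $\varphi,\gamma$. After changing $Y$ we may assume $A'=A$. Formulas (3.2) follow by multiplication.

Since $F(a,0)=\varphi(a)$ and $G(a,0)=\gamma(a)$, we have $A(0)=1$ and $X(0)=Y(0)=0$.

Let $m>1$, so that $S_x=0$. The coefficient of $b$ in
$$
G-SF=(a-b)f^{ab}(S^{ab}-S)
$$
is $-(f^a+af_x^a)(S^a-S)$, which has order $m$. It is a linear combination of $A,\varphi,\gamma,X,Y$. It vanishes at $a=0$, so $A$ does not occur in this combination.

Finally, subtracting multiples of $\varphi$ and $\gamma$ from $X,Y$ removes the terms in $a^1,a^{m+1}$. This changes neither (3.2) nor the span. ∎

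### 3.2 From the three-term equation to the integral one and back

The idea is to apply Lemma 3.1 at both ends of the cube spanned by the shifts. A tilde will denote the objects built with the shifts $\mathbf t+[a]$ in place of $\mathbf t-[a]$. Let $\sharp$ be the shift of $\mathbf t$ by $[a]+[b]+[c]$, or by $[a]+[b]+[c]+[d]$ when applied to $R$. From the definitions,
$$
\tilde Q(f)=Q(f)^\sharp,\quad \tilde Q(g)=Q(g)^\sharp,\quad \tilde B=B^\sharp,\quad \tilde R=R^\sharp . \tag{3.3}
$$
So if $B(f,g)=0$, Lemma 3.1 holds for the objects with tildes too. The operation $\sharp$ preserves leading terms, but (3.1) changes sign:
$$
\tilde\varphi\wedge\tilde\gamma=-\omega\,\langle1,m+1\rangle+\dots \tag{3.4}
$$

**Proposition 3.1.** *Let $B(f,g)=0$, with $g/f$ non-constant.*

*a) If $R=0$, then $Q(f)$ and $Q(g)$ are linearly dependent over $\mathbb C$.*

*b) If $R\ne0$, then $m=1$ and (1.5) fails.*

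*Proof.* a) Assume $Q(f)\ne0$. By (3.2), $Q(g)=\lambda Q(f)$ with $\lambda\in K$. In the same way, $\tilde Q(g)=\tilde\lambda\tilde Q(f)$ with $\tilde\lambda\in K$. Then (3.3) gives $\lambda^\sharp=\tilde\lambda$. So $\lambda^\sharp$ does not depend on $a,b,c$, and $\lambda$ is constant.

b) The forms $X,Y$ are linearly independent. Interchanging $f$ and $g$ if necessary, assume $k=\operatorname{ord}X\le\operatorname{ord}Y$. Choose $\lambda\in K$ so that $Z=Y-\lambda X$ has order $l>k$. Neither $k$ nor $l$ belongs to $\{0,1,m+1\}$. Write $X=\mu a^k+\dots$ and $Z=\nu a^l+\dots$, and put
$$
P=-Q(g)-\lambda Q(f)=\varphi\wedge\gamma\wedge Z.
$$
Then
$$
Q(f)=\omega\mu\langle1,m+1,k\rangle+\dots,\qquad P=\omega\nu\langle1,m+1,l\rangle+\dots,
$$
$$
R=\omega\mu\nu\langle1,m+1,k,l\rangle+\dots
$$

The leading terms of $Q(f)$ and $\tilde Q(f)$ agree, so (3.4) gives $\tilde X=-\mu a^k+\dots$. With the same $\lambda$, put
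$$
\tilde Z=\tilde Y-\lambda\tilde X,\qquad \tilde P=-\tilde Q(g)-\lambda\tilde Q(f)=\tilde\varphi\wedge\tilde\gamma\wedge\tilde Z .
$$
By (3.3),
$$
\tilde P=P^\sharp+(\lambda^\sharp-\lambda)\,\tilde Q(f). \tag{3.5}
$$
The right-hand side has no terms of degree $\le m+2+k$. Hence $\operatorname{ord}\tilde Z>k$.

Comparing the leading terms of $R$ and $\tilde R=\tilde\varphi\wedge\tilde\gamma\wedge\tilde X\wedge\tilde Z$, we find $\tilde Z=\nu a^l+\dots$. Thus $\tilde P$ and $P$ have *opposite* leading terms, and (3.5) becomes
$$
(\lambda^\sharp-\lambda)\,\tilde Q(f)=-2\omega\nu\,\langle1,m+1,l\rangle+\dots \tag{3.6}
$$

In particular, $\lambda$ is not constant. Let $j$ be its index. Then
$$
\lambda^\sharp-\lambda=\frac{a^j+b^j+c^j}{j}\,\partial_j\lambda+\dots
$$
By (3.6), the form
$$
(a^j+b^j+c^j)\langle1,m+1,k\rangle=\langle1+j,m+1,k\rangle+\langle1,m+1+j,k\rangle+\langle1,m+1,k+j\rangle
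$$
is a non-zero multiple of $\langle1,m+1,l\rangle$.

Non-zero brackets with different sets of entries are linearly independent. On the right, the first bracket is the only one without the entry $1$, and the second is the only one without the entry $m+1$. So both must vanish. Vanishing of the second gives $k=m+1+j$. Vanishing of the first then gives $j=m$. Therefore
$$
j=m,\qquad k=2m+1,\qquad l=3m+1 .
$$

The orders of non-zero elements in the span of $\varphi,\gamma,X,Y$ are thus $1,\ m+1,\ 2m+1,\ 3m+1$. If $m>1$, this list does not contain $m$, contrary to Lemma 3.1. Hence $m=j=1$, $k=3$ and $l=4$.

Now $Q(f)$ has a non-zero term $\langle1,2,3\rangle$, while $P$ has none. By (2.4), $H(f)\ne0$ and $\lambda=-H(g)/H(f)$. Since $j=1$, we have $\partial_x\lambda\ne0$, so (1.5) fails. ∎

*Proof of the equivalences in Theorem 1.1.*

c) ⇒ a). In the tangent case, (1.3) is the coefficient of $\varepsilon$ in the bilinear identity. In the secant case, its left-hand side equals $2\kappa\bigl(I(\tau_+,\tau_+)-I(\tau_-,\tau_-)\bigr)=0$.

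a) ⇒ b). By (2.3), $R=0$ and $B(f,g)=0$. Then $Q(f)$ and $Q(g)$ are linearly dependent over $\mathbb C$. This is obvious if $g/f$ is constant, and follows from Proposition 3.1 a) otherwise. By (2.4), $H(f)$ and $H(g)$ are linearly dependent too, which gives (1.5).

b) ⇒ c). If $g/f$ is constant, (1.4) says that $Q(f)=0$. Otherwise Proposition 3.1 b) gives $R=0$, and then Proposition 3.1 a) applies. So, up to an interchange of $f$ and $g$, either $Q(f)=0$, or $Q(g)=-\kappa^2Q(f)\ne0$ with $\kappa\in\mathbb C$.

In the first case $Q(f+\varepsilon g)=\varepsilon B(f,g)=0$, and the pair is tangent by Lemma 2.1. In the second case $\tau_\pm=\frac12(f\pm g/\kappa)$ are non-zero, and
$$
4Q(\tau_\pm)=Q(f)\pm B(f,g)/\kappa+Q(g)/\kappa^2=0.
$$
So the pair is secant, again by Lemma 2.1. ∎

### 3.3 Exceptional solutions

The last assertion of Theorem 1.1 follows from an explicit family of solutions.

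**Proposition 3.2.** *Let $n\ge3$, $0<p_1<\dots<p_n$ and $e_i=e^{\xi(\mathbf t,p_i)-\xi(\mathbf t,-p_i)}$. Then*
$$
f=\sum_ie_i,\qquad g=\sum_{i<j}\frac{(p_i-p_j)^2}{p_i+p_j}\,e_ie_j \tag{3.7}
$$
*satisfy (1.4) but not (1.3).*

*Proof.* We have $e_i^a=e_i(1-ap_i)/(1+ap_i)$. If $u^a=uU(a)$ and $v^a=vV(a)$, then
$$
B(u,v)=uv\;(aU)\wedge(aV)\wedge(V-U).
$$
A common factor $N(a)$ of $U$ and $V$ contributes only the overall factor $N(a)N(b)N(c)$.

For $u=e_i$ and $v=e_ie_j$ we may therefore take $U=1+ap_j$ and $V=1-ap_j$. The result is a multiple of $a\wedge a^2\wedge a=0$.

It remains to consider the terms of $B(f,g)$ with three distinct indices, say $1,2,3$. Let $u=e_1$ and $v=e_2e_3$. After removing the factor $\prod_{i=1}^3(1+ap_i)^{-1}$, we have
$$
U(a)=V(-a)=1+s_1a+s_2a^2+s_3a^3,
$$
where the $s_i$ are the elementary symmetric functions of $-p_1,p_2,p_3$. Separating even and odd parts gives
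$$
(aU)\wedge(aV)\wedge(V-U)=4(s_1s_2-s_3)\;a\wedge a^3\wedge(s_1a^2+s_3a^4).
$$
Here $s_1s_2-s_3=(p_1-p_2)(p_1-p_3)(p_2+p_3)$.

Multiply by the coefficient of $e_2e_3$ in $g$, and drop the factors invariant under cyclic permutations of $1,2,3$. What remains is
$$
(p_2-p_3)\;a\wedge a^3\wedge\bigl((p_2+p_3-p_1)a^2-p_1p_2p_3\,a^4\bigr).
$$
The sum of this expression over cyclic permutations of $1,2,3$ is zero. This proves (1.4).

Next,
$$
(D_1^4+3D_2^2-4D_1D_3)\,e_i\cdot e_j=-48\,p_ip_j(p_i-p_j)^2e_ie_j .
$$
So $H(f)$ is a non-zero quadratic form in the $e_i$, and $H(g)$ is a quartic form whose coefficient at $e_1^2e_2e_3$ is non-zero. Distinct monomials in the $e_i$ are exponentials of distinct linear functions. Hence $H(f)$ and $H(g)$ are linearly independent over $\mathbb C$. By (2.3), (2.4) and Proposition 3.1 a), equation (1.3) cannot hold. ∎

## 4. From SchKP to KP and back

### 4.1 The determinant form

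Following [9, Section 4.2], consider
$$
M(S)=\begin{pmatrix}1&1&1\\ S^a+S^{bc}&S^b+S^{ca}&S^c+S^{ab}\\ S^aS^{bc}&S^bS^{ca}&S^cS^{ab}\end{pmatrix},\qquad
\mathbf v(f)=\begin{pmatrix}a(b-c)f^af^{bc}\\ b(c-a)f^bf^{ca}\\ c(a-b)f^cf^{ab}\end{pmatrix}.
$$
Equation (1.2) is $\det M(S)=0$. For any $f$ and $g=Sf$,
$$
M(S)\,\mathbf v(f)=\bigl(Q(f),\ B(f,g),\ Q(g)\bigr)^{T}. \tag{4.1}
$$
In particular, the ratio of a SchKP pair solves (1.2).

Put $\sigma(a)=S^a-S$ and $E(a,b)=S^a-S^b$. Equation (1.2) reads
$$
\sigma^a(b)\,\sigma^b(c)\,\sigma^c(a)=\sigma^c(b)\,\sigma^a(c)\,\sigma^b(a). \tag{4.2}
$$
The matrix $M(S)$ does not change when $S^b$ and $S^{ca}$ are interchanged. Making this interchange in (1.2) gives the equivalent equation
$$
E^c(a,b)\,E(b,c)\,\sigma^a(b)=E(a,b)\,E^a(b,c)\,\sigma^c(b). \tag{4.3}
$$

### 4.2 Solutions of index one

The following statement is contained in [9]. We give a short direct proof.

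**Proposition 4.1.** *If $S\in\mathcal O$ solves (1.2) and $S_x(0)\ne0$, then $S=g/f$ for a SchKP pair with $f(0)\ne0$.*

*Proof.* Write $\sigma(a)=a\,r(a)$, where $r(a)$ is invertible in $\mathcal O[[a]]$. Divide (4.2) by $abc$ and set $c=0$. The result says that $p(a)=\log\bigl(r(a)/r(0)\bigr)$ satisfies the hypothesis of Lemma 2.2 a). Therefore
$$
\sigma(a)=a\,\chi\rho^a
$$
with invertible $\chi,\rho\in\mathcal O$. Consequently,
$$
S^{ab}=S^a+b\chi^a\rho^{ab}=S^b+a\chi^b\rho^{ab}. \tag{4.4}
$$

Define
$$
V(a,b)=\frac{E(a,b)}{(a-b)\chi\rho^{ab}}=\frac{a\chi^b-b\chi^a}{(a-b)\chi}.
$$
This series is symmetric, and $V(a,0)=1$. Substituting $\sigma^a(b)=b\chi^a\rho^{ab}$ and $\sigma^c(b)=b\chi^c\rho^{bc}$ into (4.3), we obtain
$$
\frac{V^c(a,b)}{V(a,b)}=\frac{V^a(b,c)}{V(b,c)}.
$$
By Lemma 2.2 b), applied to $\log V$, there is an invertible $f\in\mathcal O$ with $V(a,b)=ff^{ab}/(f^af^b)$.

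Eliminating $\rho^{ab}$ from (4.4) gives
$$
(a\chi^b-b\chi^a)S^{ab}=a\chi^bS^a-b\chi^aS^b.
$$
Hence every $h=(\alpha+\beta S)f$ with constant $\alpha,\beta$ satisfies
$$
(a-b)h^{ab}=(ah^a)\wedge\frac{(f\chi)^a}{f\chi}.
$$
Taking the wedge product with $ah^a$ gives $Q(h)=0$. By Lemma 2.1, all non-zero linear combinations of $f$ and $g=Sf$ are KP tau-functions. So $(f,g)$ is a SchKP pair. ∎

### 4.3 Solutions of higher index

**Proposition 4.2.** *Let $S\in\mathcal O$ be a solution of (1.2) of index $m$, with $\partial_mS(0)\ne0$. Put*
$$
w(a)=S(-[a])-S(0).
$$
*Then $S(\mathbf t)=S_0(w_*\mathbf t)$, where $S_0\in\mathcal O$ solves (1.2) and $\partial_1S_0(0)=-1$.*

*Proof.* By (2.1), $w$ has order $m$. Write $w=u^m$ with $u$ of order one. Let $\zeta=e^{2\pi i/m}$, and define the series $\iota(a)$ by $u(\iota(a))=\zeta u(a)$. We claim that
$$
E(a,\iota(a))=0\quad\text{identically in }\mathbf t. \tag{4.5}
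$$

At $\mathbf t=0$ this is the identity $w(a)=w(\iota(a))$. Suppose it holds at $\mathbf t=-[c_1]-\dots-[c_n]$, where the $c_i$ are independent parameters. Evaluate (4.3) at this point with $b=\iota(a)$. The right-hand side vanishes.

On the left, $E(b,c)$ is non-zero, because it reduces to $w(b)$ when $c$ and all $c_i$ vanish. The factor $\sigma^a(b)$ is $b^m$ times an invertible series. So $E^c(a,\iota(a))=0$, which is the claim for $n+1$ parameters. Power sums in sufficiently many variables are algebraically independent, so (4.5) follows.

The map $u_*$ is triangular and invertible, so we may write $S(\mathbf t)=S_1(u_*\mathbf t)$. Then (4.5) says that $S_1^{u}=S_1^{\zeta u}$. Equivalently,
$$
\bigl(\nabla(u)-\nabla(\zeta u)\bigr)S_1=\sum_k\frac{1-\zeta^k}{k}\,u^k\,\partial_kS_1=0 .
$$
Thus $S_1$ depends only on the times whose numbers are divisible by $m$. Since $(a^m)_*\mathbf t=(mt_m,mt_{2m},\dots)$ and $w_*=(a^m)_*u_*$, we obtain $S(\mathbf t)=S_0(w_*\mathbf t)$.

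Equation (1.2) for $S$ is obtained from (1.2) for $S_0$ by the substitution
$$
(\mathbf t,a,b,c)\mapsto(w_*\mathbf t,w(a),w(b),w(c)).
$$
This substitution is injective on power series, so $S_0$ solves (1.2). Finally, $S_0(-[w])-S_0(0)=w$ gives $\partial_1S_0(0)=-1$. ∎

### 4.4 Proof of Theorem 1.2

We use the following elementary fact.

**Lemma 4.1.** *Let $h\in K$ be non-zero. If $h^a+h^{bc}=h^b+h^{ca}$, then $h=C+\ell$. If $h^ah^{bc}=h^bh^{ca}$, then $h=Ce^\ell$.*

*Proof.* In the first case $(h^c-h)^a=(h^c-h)^b$, so $h^c-h$ has constant coefficients. Then all $\partial_kh$ are constant. In the second case the same argument applies to $h^c/h$ and shows that all $\partial_kh/h$ are constant. ∎

*Part a).* Necessity follows from Propositions 4.2 and 4.1. For sufficiency, $g/f$ solves (1.2) by (4.1). The substitution used in Proposition 4.2 preserves this equation, because the parameters enter it only through shifts.

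*Part b).* For $m=1$ a pair exists by Proposition 4.1. Conversely, for a SchKP pair we have $Q(f)=Q(g)=B(f,g)=0$, so $X=Y=0$ in Lemma 3.1. The span of $\varphi,\gamma$ contains only the orders $1$ and $m+1$. The lemma therefore forces $m=1$.

For uniqueness, note that $M(S)$ has rank at least two. Indeed, equality of its first two columns would give $S^a=S^b$ or $S^a=S^{ca}$, and $S$ would be constant. If $(f,g)$ and $(hf,hg)$ are SchKP pairs, then (4.1) shows that $\mathbf v(f)$ and $\mathbf v(hf)$ are proportional. Thus $h^ah^{bc}=h^bh^{ca}$, and $h=Ce^\ell$ by Lemma 4.1.

*Part c).* Equation (1.2) is invariant under fractional-linear transformations of $S$. For $S=\ell$ the second row of $M(S)$ is proportional to the first, and for $S=e^\ell$ the third row is. Together with (4.1), this proves sufficiency.

Conversely, suppose that $S=g/f$ solves (1.2) and that $(f,g)$ is not a SchKP pair. Theorem 1.1 leaves two cases.

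In the tangent case we may assume $Q(f)=B(f,g)=0$ and $Q(g)\ne0$. By (4.1), the third row of $M(S)$ is not a linear combination of the first two. As $\det M(S)=0$, the first two rows are proportional. Lemma 4.1 gives $S=C+\ell$.

In the secant case, $S'=\tau_-/\tau_+$ is a fractional-linear function of $S$, so it also solves (1.2). We have $B(\tau_+,\tau_-)\ne0$, since otherwise $f$ and $g$ would both be KP tau-functions. By (4.1),
$$
M(S')\,\mathbf v(\tau_+)=\bigl(0,\ B(\tau_+,\tau_-),\ 0\bigr)^T .
$$
Hence the first and third rows of $M(S')$ are proportional, and $S'=Ce^\ell$ by Lemma 4.1. ∎

## 5. Realization in the multi-component KP hierarchy

We recall the boson-fermion correspondence [1, 13, 14]. The Fock space has a basis labelled by sets of occupied levels $i\in\mathbb Z$. Each set contains all $i\ll0$ and no $i\gg0$, and the vacuum $|0\rangle$ has the levels $i<0$ occupied. We allow infinite linear combinations of basis vectors. The operator $\psi_i$ fills the level $i$, the operator $\psi_i^*$ empties it, and $\{\psi_i,\psi_j^*\}=\delta_{ij}$.

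Vectors $u,v$ of charge zero correspond to series $f,g\in\mathcal O$. Under this correspondence $I(f,g)$ is the image of $\Omega(u\otimes v)$, where $\Omega=\sum_i\psi_i\otimes\psi_i^*$.

The three-component KP hierarchy is the equation
$$
\Omega_3(\mathcal V\otimes\mathcal V)=0,\qquad \Omega_3=\sum_{r=1}^3\sum_i\psi_i^{(r)}\otimes\psi_i^{*(r)},
$$
for a vector $\mathcal V$ of total charge zero. Up to a sign depending only on $\mathbf s$, the function $\tau(\mathbf s;\mathbf t_1,\mathbf t_2,\mathbf t_3)$ is the bosonic image of the component of $\mathcal V$ with charges $\mathbf s$.

If $\alpha_i=0$ for $i\ll0$ and $\beta_i=0$ for $i\gg0$, the operators
$$
\psi_\alpha=\sum_i\alpha_i\psi_i,\qquad \psi^*_\beta=\sum_i\beta_i\psi_i^*
$$
are well defined on infinite combinations. Their anticommutator is the finite sum $\sum_i\alpha_i\beta_i$.

The next lemma says that $g$ is a binary Bäcklund–Darboux transform of $f$. For the geometry of such transformations see [15], and for their relation to SchKP see [9, 16].

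**Lemma 5.1.** *If $u,v$ correspond to a SchKP pair, then $v=\psi_\alpha\psi_\beta^*u$ for some $\alpha,\beta$ as above.*

*Proof.* Since $g/f$ is not constant, (2.2) gives $\Omega(u\otimes v)\ne0$. Choose basis covectors $\langle\mu|$ and $\langle\lambda|$ such that
$$
C=\sum_i\langle\mu|\psi_i|u\rangle\,\langle\lambda|\psi_i^*|v\rangle\ne0 .
$$
Put
$$
\alpha_i=\langle\lambda|\psi_i^*|v\rangle,\qquad \beta_i=\langle\mu|\psi_i|v\rangle,\qquad \beta_i'=\langle\mu|\psi_i|u\rangle.
$$
These sequences have the required supports: $\alpha_i$ vanishes if the level $i$ is occupied in $\lambda$, and $\beta_i,\beta_i'$ vanish if it is empty in $\mu$.

Applying $1\otimes\langle\lambda|$ to $\Omega(v\otimes v)=0$ gives $\psi_\alpha v=0$. Applying $\langle\mu|\otimes1$ to $\Omega(u\otimes v+v\otimes u)=0$ gives $\psi^*_{\beta'}v+\psi^*_\beta u=0$. Therefore
$$
\psi_\alpha\psi^*_\beta u=-\psi_\alpha\psi^*_{\beta'}v=-Cv .
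$$
It remains to rescale $\alpha$. ∎

*Proof of Theorem 1.3.* Let $\psi_\alpha$ and $\psi_\beta^*$ act in the first component, and set
$$
\mathcal V=\bigl(1\pm\psi_\alpha\psi_{-1}^{*(3)}\bigr)\bigl(1+\psi_0^{(2)}\psi_\beta^*\bigr)\,u\otimes|0\rangle\otimes|0\rangle .
$$
The vector $u\otimes|0\rangle\otimes|0\rangle$ solves the three-component equation, because each of its factors solves the one-component one.

Each bracket has the form $1+N=e^N$, where $N$ is a product of a creation and an annihilation operator and $N^2=0$. For such $N$, the operator $N\otimes1+1\otimes N$ commutes with $\Omega_3$. Hence $\mathcal V$ is a solution too.

The four terms of $\mathcal V$ have charges $(0,0,0)$, $(1,0,-1)$, $(-1,1,0)$ and $(0,1,-1)$. The first has bosonic image $f$. By Lemma 5.1, the last has image $\pm g$. We choose the sign in $\mathcal V$ so that $\tau(0,1,-1)=g$. ∎

**Remark 5.1.** Appending vacuum factors gives a realization with any number $n\ge3$ of components. The tau-function constructed here has only four possibly non-zero components and does not depend on $\mathbf t_2,\mathbf t_3$.

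**Corollary 5.1.** *A solution $S$ as in Theorem 1.2 a) is the ratio $\tau(0,1,-1)/\tau(0,0,0)$ for a three-component KP tau-function, with $\mathbf t_2=\mathbf t_3=\mathbf 0$, if and only if $S_x\neq0$.*

*Proof.* Sufficiency follows from Theorems 1.2 b) and 1.3. Conversely, by [9, Section 5] these two components are KP tau-functions satisfying (1.3). So Theorem 1.2 b) applies. ∎

## 6. Concluding remarks

We have determined the solutions of the integral equation (1.3) without assuming that $f$ and $g$ are tau-functions, and have found which of them give solutions of the SchKP hierarchy. In contrast to the KP case, the three-term equation is strictly weaker than the integral one. The difference between them is exactly the single equation (1.5).

We have not classified the exceptional pairs, that is, those which solve (1.4) but not (1.3). Proposition 3.1 shows that for such a pair both $g/f$ and $H(g)/H(f)$ depend non-trivially on $x$. The examples (3.7) do not involve the even times. It would be interesting to know whether all exceptional pairs have this property, up to equivalence and a change of the spectral parameter.

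Theorem 1.2 a) also leaves out formal, non-convergent solutions with $\partial_mS(0)=0$, for which the origin cannot be moved to a generic point.
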